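\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}[1]{\mathbb{C}P^{#1}}
\newcommand{\MD}{{\mathcal M}_{\mathrm{Dol}}}
\newcommand{\MB}{{\mathcal M}_{\mathrm{B}}}
\newcommand{\Base}{{\mathcal B}}
\newcommand{\Bun}{{\mathcal N}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\O}{{\mathcal O}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pdeg}{pardeg}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\title[A topological proof of $P=W$ for the $5$-punctured sphere]
{A topological proof of $P=W$ in lowest degree for rank $2$ over the
$5$-punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

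\begin{document}

\begin{abstract}
We give a short proof of Szab\'o's theorem that the $P=W$ conjecture holds in
lowest degree for rank $2$ Higgs bundles on the sphere with $5$ punctures.
The only property of the character variety that we use is that it is a smooth
affine variety homeomorphic to the Dolbeault moduli space. Its weight
filtration is then forced by the cup product, which we read off from sixteen
projective planes in the nilpotent cone.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns two smooth complex varieties of dimension $4$ attached to
five points of $\CP1$: the moduli space $\MD$ of rank $2$ strongly parabolic
Higgs bundles with weights $\frac14,\frac34$, and the character variety $\MB$
with local eigenvalues $\pm\sqrt{-1}$. The cohomology of the first carries the
perverse Leray filtration $P$ of the Hitchin map, and that of the second
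carries Deligne's weight filtration $W$. Our aim is an elementary proof of the
following result of Sz.~Szab\'o~\cite[Theorem~1]{Sz}, whose parameters and
indexing we keep (see Section~\ref{sec:prep}).

\begin{theorem}\label{thm:main}
For each $0\leq k\leq 4$, the composition $\MD\to\MB$ of the non-abelian Hodge
and Riemann--Hilbert correspondences induces an isomorphism
\[
  \Gr_P^{-k-2}H^k(\MD,\Q)\cong \Gr^W_{2k}H^k(\MB,\Q).
\]
\end{theorem}

We will show that this holds for \emph{every} homeomorphism from $\MD$ to
\emph{any} smooth affine variety. In particular we never compute a harmonic
metric, a monodromy matrix or a boundary divisor. With relative hard Lefschetz
as an extra input, a few more lines give all the other graded pieces in the
same generality (Proposition~\ref{prop:full}).

We first review what was known. The $P=W$ conjecture is due to M.~de~Cataldo,
T.~Hausel and L.~Migliorini~\cite{dCHM}, who proved it in rank $2$ for compact
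curves. Szab\'o's proof of Theorem~\ref{thm:main} combines the large scale
analysis of Hitchin's equations with asymptotic formulas for Fenchel--Nielsen
coordinates, in order to locate a Hitchin fiber near the boundary of $\MB$.
It belongs to the circle of ideas around the geometric $P=W$ conjecture.
M.~Mauri, E.~Mazzon and M.~Stevenson~\cite{MMS} showed that under a technical
assumption this conjecture implies $P=W$ in top weight, and P.~Huang and
T.~Su~\cite{HS} recently proved it in rank $2$ for compact curves of genus at
least $2$.

The cohomological conjecture was proved in all ranks by D.~Maulik and
J.~Shen~\cite{MS}, by T.~Hausel, A.~Mellit, A.~Minets and
O.~Schiffmann~\cite{HMMS}, who also treat parabolic Higgs bundles, and by
D.~Maulik, J.~Shen and Q.~Yin~\cite{MSY}. T.~Su~\cite{Su} has extended it to
reductive groups on punctured curves. The proofs in~\cite{MS,HMMS,MSY} start
from E.~Markman's theorem that tautological classes generate the
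cohomology~\cite{Mar} and V.~Shende's computation of their weights~\cite{She}.
They then control $P$ by support theorems, Hecke operators or Fourier
transforms. None of these results is used here.

Our argument has three steps.
\begin{enumerate}
\item On a smooth affine fourfold, $W_4H^4$ is the image of compactly supported
cohomology, so it is a topological invariant (Proposition~\ref{prop:affine}).
\item The ring $H^*(\MD)$ is generated by an ample class and five classes
$x_0,\dots,x_4\in H^2$ that vanish on the generic Hitchin fiber. The ten
products $x_ix_j$ with $i<j$ have compact support
(Propositions~\ref{prop:classes} and~\ref{prop:basis}).
\item By strictness these products lie in $W_2H^2\cdot W_2H^2$. A dimension
count then shows that $W_2H^2$ is the span of the $x_j$, and this determines
$W$ (Section~\ref{sec:proof}).
\end{enumerate}

The closest precedent for this strategy is Z.~Zhang's work on two-dimensional
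cluster varieties~\cite{Zh}. He proves $P=W$ there for an arbitrary
diffeomorphism, and identifies both filtrations on $H^2$ in terms of the image
of $H^2_c$, using explicit knowledge of the mixed Hodge structures.
Proposition~\ref{prop:affine} is a standard application of the Hodge--Riemann
relations, for which we claim no novelty. The geometry in
Section~\ref{sec:cone} is also known. The moduli space of parabolic bundles is
a quartic del Pezzo surface (see F.~Loray and M.-H.~Saito~\cite{LS}), the
seventeen components of the nilpotent cone were described by T.~Fassarella and
F.~Loray~\cite{FL}, and Betti numbers in rank $2$ were computed by H.~Boden and
K.~Yokogawa~\cite{BY}. We prove directly what we need of it. The device of
studying products of Chern classes through the common zeros of sections is
borrowed from J.~Weitsman~\cite{We}. What we add is the observation that these
facts leave only one possibility for $W$.

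\section{Conventions and preparatory results}\label{sec:prep}

Cohomology of spaces has rational coefficients. We write
\[
  H^k_!(X)=\Img\bigl(H^k_c(X)\to H^k(X)\bigr).
\]
This subspace is preserved by homeomorphisms. For subspaces $U,U'$ of a
cohomology ring, $U\cdot U'$ denotes the span of their products.

\subsection{Dolbeault moduli space, Hitchin map}

Let $J=\{0,\dots,4\}$, let $t_j$ ($j\in J$) be distinct points of $\CP1$, and
let $K=\O(-2)$ be the canonical bundle. Put $D_S=\sum_{j\in S}t_j$ for
$S\subset J$, and $D=D_J$. A \emph{parabolic bundle} will be a vector bundle
$\E$ on $\CP1$ of rank $2$ and degree $-5$, with a line
$\ell_j\subset\E|_{t_j}$ for each $j$. The line has weight $\frac34$ and the
quotient has weight $\frac14$. A line subbundle $A\subset\E$ therefore has
parabolic degree
\begin{equation}\label{eq:pdeg}
  \pdeg A=\deg A+\frac54+\frac{|S(A)|}2,
  \qquad S(A)=\{j\in J: A|_{t_j}=\ell_j\}.
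\end{equation}
A \emph{Higgs field} is a morphism $\theta\colon\E\to\E\otimes K(D)$ whose
residue at each $t_j$ kills $\ell_j$ and has image in $\ell_j$. The triple
$(\E,\ell,\theta)$ is \emph{stable} if $\pdeg A<0$ for every $\theta$-invariant
line subbundle $A$. Since~\eqref{eq:pdeg} never vanishes, semistability is the
same as stability. The residue condition gives $\tr\theta\in H^0(K)=0$ and
\[
  \det\theta\in\Base=H^0(\CP1,K^2(D))\cong\C^2 .
\]

We use the following foundational facts~\cite{MeS,Yo1,Yo2,BY}. Stable triples
have only scalar automorphisms. Their moduli space $\MD$ is a smooth
quasi-projective fourfold, which locally carries a universal family. The locus
$\Bun=\{\theta=0\}$, the moduli space of stable parabolic bundles, is smooth
and projective. The \emph{Hitchin map}
\[
  h\colon\MD\to\Base,\qquad h(\E,\ell,\theta)=-\det\theta
\]
is proper, and its generic fiber is an abelian surface. We fix a generic fiber
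$F$.

Rescaling $\theta$ by $t>0$ multiplies $h$ by $t^2$. This has two consequences.
First, $\MD$ deformation retracts onto the preimage of any closed ball of
positive radius centered at $0$. As $h$ is proper, letting the radius tend to
$0$ gives
\begin{equation}\label{eq:retract}
  H^*(\MD)\cong H^*(h^{-1}(0)).
\end{equation}
Second, if $Y\subset\Base$ is closed and $0\notin Y$, then rescaling moves
$h^{-1}(Y)$ off any given compact set. For such $Y$,
\begin{equation}\label{eq:far}
  H^*_!(\MD)\ \text{restricts to zero on}\ h^{-1}(Y).
\end{equation}

\subsection{Character variety}

The space $\MB$ parametrizes, up to simultaneous conjugation, quintuples of
$2\times2$ matrices with eigenvalues $\pm\sqrt{-1}$ whose product is the
identity. No product of five such eigenvalues equals $1$, so all these
quintuples are irreducible and $\MB$ is a smooth affine variety~\cite{HLRV}.
The map $\MD\to\MB$ of Theorem~\ref{thm:main} is a
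homeomorphism~\cite{Sim,BB}. We will use nothing else about $\MB$ or about this
map.

\subsection{Perverse Leray filtration}

The subspace $P^pH^k(\MD)$ is the image of
$\mathbf H^k(\Base,{}^{\mathfrak p}\tau_{\leq-p}\mathbf Rh_*\Q)$. As
in~\cite{Sz}, we work with its description by de~Cataldo and
Migliorini~\cite[Theorem~4.1.1]{dCM}: one has $P^{-k-2}H^k=H^k$,
$P^{1-k}H^k=0$, and
\begin{align}
  P^{-k-1}H^k(\MD)&=\Ker\bigl(H^k(\MD)\to H^k(F)\bigr),\label{eq:Pfiber}\\
  P^{-k}H^k(\MD)&=\Ker\bigl(H^k(\MD)\to H^k(h^{-1}(Y))\bigr),\label{eq:Pline}
\end{align}
where $Y\subset\Base$ is a generic affine line.

\subsection{Weight filtration of a smooth affine variety}

For a smooth variety $X$ we need three properties of the mixed Hodge
structure~\cite{Del}.
\begin{enumerate}
\item[(W1)] We have $W_{k-1}H^k(X)=0$ and $W_{2k}H^k(X)=H^k(X)$. For any smooth
compactification $\overline X$, the image of $H^k(\overline X)\to H^k(X)$ is
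$W_kH^k(X)$.
\item[(W2)] Cup product is a morphism of mixed Hodge structures. Any such
morphism $g$ is strict, that is, $W_m\cap\Img g=g(W_m)$.
\item[(W3)] For odd $m$ the dimension of $\Gr^W_m$ is even, by Hodge symmetry.
\end{enumerate}

\begin{prop}\label{prop:affine}
If $X$ is a connected smooth affine variety of dimension $d$, then
$W_dH^d(X)=H^d_!(X)$.
\end{prop}

\begin{proof}
Take the projective closure of $X\subset\C^n$ and resolve its singularities by
blow-ups with centers outside $X$. We get a smooth projective compactification
$\iota\colon X\hookrightarrow\overline X$. A large multiple of the pull-back of
the hyperplane at infinity, minus a suitable exceptional divisor, is ample. Its
class $\eta$ satisfies $\iota^*\eta=0$.

Let $C$ be the image of $\iota_!\colon H^d_c(X)\to H^d(\overline X)$. By
Poincar\'e duality, $C$ and $\Ker\iota^*$ are each other's orthogonals for the
intersection form on $H^d(\overline X)$. In particular $C$ is a Hodge
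substructure. It consists of primitive classes, because
$\eta\cup\iota_!c=\iota_!(\iota^*\eta\cup c)=0$. By the Hodge--Riemann
relations the intersection form is non-degenerate on $C$, so
$H^d(\overline X)=C\oplus\Ker\iota^*$. Now (W1) gives
$W_dH^d(X)=\iota^*C=H^d_!(X)$.
\end{proof}

\section{Geometry of the nilpotent cone}\label{sec:cone}

In this section we compute the Betti numbers of $\MD$ by listing the points of
$h^{-1}(0)$.

\subsection{Parabolic bundles}

\begin{prop}\label{prop:bundles}
The Poincar\'e polynomial of $\Bun$ is $1+6t^2+t^4$.
\end{prop}

\begin{proof}
By~\eqref{eq:pdeg}, a parabolic bundle is stable if and only if
$\E\cong\O(-2)\oplus\O(-3)$, the subbundle $\O(-2)$ contains at most one of the
$\ell_j$, and no line subbundle of degree $-3$ contains four of them. The line
subbundles of degree $-3$ are the graphs of the elements of
$\Hom(\O(-3),\O(-2))=H^0(\O(1))\cong\C^2$. A line $\ell_j$ not contained in
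$\O(-2)$ is the graph of some $y_j\in\O(1)|_{t_j}\cong\C$. Automorphisms of
$\E$ act on the $y_j$ by a common rescaling and by adding the values of a
section of $\O(1)$.

If no $\ell_j$ lies in $\O(-2)$, the parabolic bundle is thus given by
$y\in\C^5/\C^2$ up to scale. It is stable unless $y$ is a multiple of the class
of a coordinate vector. These five classes are pairwise linearly independent,
since a non-zero section of $\O(1)$ has only one zero. We obtain $\CP2$ minus
five points. If exactly one $\ell_j$ lies in $\O(-2)$, the parabolic bundle is
given by $y\in\C^4/\C^2$ up to scale, and it is stable unless $y=0$. We obtain
one $\CP1$ for each $j$.

The virtual Poincar\'e polynomial is additive and invariant under bijective
morphisms, and for a smooth projective variety it is the usual Poincar\'e
polynomial. For $\Bun$ it equals $(1+t^2+t^4-5)+5(1+t^2)$.
\end{proof}

\subsection{Sixteen projective planes}

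Let $S$ be one of the sixteen subsets of $J$ of odd cardinality. Put
\[
  A=\O\Bigl(-\frac{|S|+3}2\Bigr),\qquad B=\O\Bigl(\frac{|S|-7}2\Bigr),
\]
so that $A\otimes B^{-1}=\O(2-|S|)$. Consider pairs $(e,\phi)$ with
\begin{align*}
  e&\in H^1\bigl(A\otimes B^{-1}(-D_{J\setminus S})\bigr)
      \cong H^1(\O(-3))\cong\C^2,\\
  \phi&\in H^0\bigl(A\otimes B^{-1}\otimes K(D_S)\bigr)\cong H^0(\O)\cong\C .
\end{align*}
The first group classifies extensions $0\to A\to\E\to B\to0$ equipped with a
complement $\ell_j$ to $A|_{t_j}$ for each $j\notin S$. Take the extension with
class $e$, set $\ell_j=A|_{t_j}$ for $j\in S$, and let $\theta$ be the
composition
\[
  \E\to B\xrightarrow{\ \phi\ }A\otimes K(D_S)\to\E\otimes K(D).
\]
This defines an algebraic family of Higgs bundles $\E_S(e,\phi)$ over $\C^3$,
with $\det\theta=0$. For $\lambda\in\C^\times$, pushing out along
$\lambda\colon A\to A$ gives an isomorphism
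\begin{equation}\label{eq:scale}
  \E_S(e,\phi)\cong\E_S(\lambda e,\lambda\phi)
  \quad\text{that acts by $\lambda$ on $A$ and by $1$ on $B$.}
\end{equation}

\begin{prop}\label{prop:planes}
\begin{enumerate}
\item If $(e,\phi)\neq0$ then $\E_S(e,\phi)$ is stable. Hence the family defines
a morphism $f_S\colon\CP2\to h^{-1}(0)$, which maps the line $\{\phi=0\}$ into
$\Bun$.
\item The $f_S$ map the disjoint union of the sixteen affine planes
$\{\phi\neq0\}$ bijectively onto $h^{-1}(0)\setminus\Bun$.
\item The Poincar\'e polynomial of $\MD$ is $1+6t^2+17t^4$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\pdeg A=-\frac14$. If $\phi\neq0$, then $A$ is the only invariant
line subbundle and we are done. Suppose that $e\neq0$, and let $A'\neq A$ be a
line subbundle. The map $A'\to B$ is non-zero. It has $z=\deg B-\deg A'$ zeros,
which include the $t_j$ with $j\in S\cap S(A')$. Let $m$ be the number of
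indices outside $S\cup S(A')$. Then~\eqref{eq:pdeg} gives
\[
  \pdeg A'=\frac14-z+\frac{|S\cap S(A')|-m}2\leq\frac14-\frac{z+m}2 .
\]
This is negative unless $z=m=0$. In that case $A'$ would be a complement to $A$
containing $\ell_j$ for all $j\notin S$, contrary to $e\neq0$.

(2) Let $(\E,\ell,\theta)$ be stable with $\det\theta=0$ and $\theta\neq0$.
Put $A=\Ker\theta$, $B=\E/A$ and $S=S(A)$. Since $\theta$ is nilpotent, it comes
from a non-zero map $\phi\colon B\to A\otimes K(D)$. For $j\notin S$ the residue
at $t_j$ kills both $A|_{t_j}$ and $\ell_j$, so it vanishes. Thus $\phi$ is a
non-zero section of $A\otimes B^{-1}\otimes K(D_S)$, a line bundle of degree
\[
  2\deg A+3+|S|=2\pdeg A+\frac12<\frac12 .
\]
This degree must be $0$. Hence $|S|$ is odd, $A$ and $B$ have the degrees
prescribed above, and the triple is isomorphic to some $\E_S(e,\phi)$. The
triple determines $S$. It also determines $(e,\phi)$ up to automorphisms of $A$
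and $B$, that is, up to a common scalar.

(3) By (1) and (2), the compact Hausdorff space $h^{-1}(0)$ is obtained from
$\Bun$ by attaching sixteen $4$-cells. The claim follows from
Proposition~\ref{prop:bundles}, the exact sequence of the pair
$(h^{-1}(0),\Bun)$, and~\eqref{eq:retract}.
\end{proof}

\section{Cohomology ring of the Dolbeault moduli space}\label{sec:ring}

\subsection{Residue classes}

Scalar automorphisms of $\E$ act trivially on the line
$\Hom(\E|_{t_j}/\ell_j,\ell_j)$, so these lines form a line bundle $L_j$ on
$\MD$. We set
\[
  x_j=c_1(L_j),\qquad V=\Q x_0+\dots+\Q x_4\subset H^2(\MD).
\]
Put $\varepsilon_j(S)=1$ if $j\in S$ and $\varepsilon_j(S)=-1$ otherwise.

\begin{prop}\label{prop:classes}
\begin{enumerate}
\item Each $x_j$ restricts to zero on $F$.
\item If $i\neq j$ then $x_ix_j\in H^4_!(\MD)$.
\item We have $f_S^*L_j\cong\O_{\CP2}(\varepsilon_j(S))$.
\end{enumerate}
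\end{prop}

\begin{proof}
The residue $\res_{t_j}\theta$ is a section of $L_j$. Where it vanishes,
$\det\theta$ has no pole at $t_j$, so it lies on the line
$\Base_j=H^0(K^2(D-t_j))\subset\Base$. Thus $L_j$ is trivial on the open set
$\Omega_j=h^{-1}(\Base\setminus\Base_j)$, which contains $F$. This proves (1),
and shows that $x_j$ lifts to $H^2(\MD,\Omega_j)$.

It follows that $x_ix_j$ lifts to $H^4(\MD,\Omega_i\cup\Omega_j)$. For $i\neq j$
we have $\Base_i\cap\Base_j\cong H^0(\O(-1))=0$, so the complement of
$\Omega_i\cup\Omega_j$ is the compact set $h^{-1}(0)$. This proves (2).

The fiber of $L_j$ at $\E_S(e,\phi)$ is $\Hom(B,A)|_{t_j}$ if $j\in S$, and
$\Hom(A,B)|_{t_j}$ otherwise. The isomorphism~\eqref{eq:scale} acts on it by
$\lambda^{\varepsilon_j(S)}$, which proves (3).
\end{proof}

\subsection{A basis of the cohomology}

Let $\omega\in H^2(\MD)$ be any ample class.

\begin{prop}\label{prop:basis}
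\begin{enumerate}
\item The classes $\omega,x_0,\dots,x_4$ form a basis of $H^2(\MD)$.
\item For every non-zero $u\in V$, a basis of $H^4(\MD)$ is given by
\[
  \omega^2,\qquad \omega x_j\quad(j\in J),\qquad u^2,\qquad x_ix_j\quad(i<j).
\]
\item The kernel of restriction to $F$ is $V$ in degree $2$, and
$V\cdot H^2(\MD)$ in degree $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\langle g\rangle$ for the mean of a function $g$ on the sixteen odd
subsets $S$. If $\varnothing\neq I\subsetneq J$ then
\[
  \Bigl\langle\prod_{j\in I}\varepsilon_j\Bigr\rangle=0 .
\]
Indeed, for $i\in I$ and $i'\notin I$, symmetric difference with $\{i,i'\}$
permutes the odd subsets and changes the sign of the product. As
$\varepsilon_j^2=1$, it follows that the functions $1$, $\varepsilon_j$ and
$\varepsilon_i\varepsilon_j$ ($i<j$) are orthonormal, and that every homogeneous
cubic in the $\varepsilon_j$ has mean zero.

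For $y\in H^2(\MD)$ let $\hat y(S)\in\Q$ be the degree of $f_S^*y$. Then
$\hat x_j=\varepsilon_j$, so the $x_j$ are linearly independent and
$v\mapsto\hat v$ is injective on $V$. Since $\omega$ is ample and no $f_S$ is
constant, $\hat\omega$ is everywhere positive. Ampleness also gives
$\omega^2|_F\neq0$, whereas $V|_F=0$. Hence $\omega\notin V$, and (1) follows
from $b_2(\MD)=6$.

Since $b_4(\MD)=17$, for (2) it suffices to prove linear independence. Suppose
that
\[
  a\,\omega^2+\omega v+b\,u^2+\sum_{i<j}c_{ij}x_ix_j=0,
  \qquad v\in V,\quad a,b,c_{ij}\in\Q .
\]
Restriction to $F$ gives $a=0$. Pulling back by all the $f_S$ then gives
\[
  \hat\omega\hat v+b\,\hat u^2+\sum_{i<j}c_{ij}\varepsilon_i\varepsilon_j=0 .
\]
Multiply by $\hat v$ and take the mean. The cubic terms drop out, leaving
$\langle\hat\omega\hat v^2\rangle=0$, so $v=0$. Taking the mean of the relation
itself now gives $b\langle\hat u^2\rangle=0$, so $b=0$. Finally all $c_{ij}$
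vanish by orthonormality.

Part (3) follows from (1) and (2), as $V|_F=0$ and $\omega^2|_F\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\MD\to X$ be any homeomorphism onto a smooth affine variety, for instance
the map to $\MB$ in Theorem~\ref{thm:main}. Then $X$ is connected of dimension
$4$. We identify the two cohomology rings and denote them by $H^*$. The
filtration $P$ comes from $\MD$ and the filtration $W$ from $X$.

\subsection{Lowest degree}

Both $\Gr_P^{-k-2}H^k$ and $\Gr^W_{2k}H^k$ are quotients of $H^k$.
By~\eqref{eq:Pfiber}, we have to show that
\begin{equation}\label{eq:goal}
  W_{2k-1}H^k=\Ker\bigl(H^k\to H^k(F)\bigr).
\end{equation}
For $k=0$ both sides vanish, and $H^1=H^3=0$ by Proposition~\ref{prop:planes}.
It remains to treat $k=2$ and $k=4$.

By Proposition~\ref{prop:basis} the cup product $H^2\otimes H^2\to H^4$ is
surjective. Strictness (W2) therefore gives
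\begin{equation}\label{eq:strict}
  W_mH^4=\sum_{r+s=m}W_rH^2\cdot W_sH^2 .
\end{equation}
Put $U=W_2H^2$. Since $W_1H^2=0$, the case $m=4$ together with
Proposition~\ref{prop:affine} reads
\begin{equation}\label{eq:key}
  U\cdot U=W_4H^4=H^4_! .
\end{equation}

We claim that $U=V$. Let $u\in U$, and write $u=a\omega+v$ with $v\in V$.
By~\eqref{eq:key} and~\eqref{eq:far} we have $0=u^2|_F=a^2\omega^2|_F$. Hence
$a=0$, and so $U\subset V$. Next, by~\eqref{eq:key} and
Proposition~\ref{prop:classes}, the space $U\cdot U$ contains the ten non-zero
classes $x_ix_j$ with $i<j$. In particular there is a non-zero $u\in U$. By
Proposition~\ref{prop:basis}, $u^2$ and the $x_ix_j$ are eleven linearly
independent elements of $U\cdot U$. But $\dim U\leq4$ would give
$\dim(U\cdot U)\leq\dim\operatorname{Sym}^2U\leq10$. Thus $\dim U=5$, and the
claim follows.

Now $H^2/W_2H^2$ has dimension $1$, so $\Gr^W_3H^2=0$ by (W3).
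Using~\eqref{eq:strict} we obtain
\begin{equation}\label{eq:weights}
  W_2H^2=W_3H^2=V,\qquad W_6H^4=W_7H^4=V\cdot H^2 .
\end{equation}
By part (3) of Proposition~\ref{prop:basis}, this is~\eqref{eq:goal} for $k=2$
and $k=4$. Theorem~\ref{thm:main} is proved.\qed

\subsection{The remaining graded pieces}

The following complement is not needed for Theorem~\ref{thm:main}. It uses the
relative hard Lefschetz theorem~\cite[Theorem~2.1.4]{dCM2}, which in our
indexing says that
\[
  \omega^i\colon\Gr_P^{-4+i}H^k\to\Gr_P^{-4-i}H^{k+2i}
\]
is an isomorphism for all $i\geq0$.

\begin{prop}\label{prop:full}
For any homeomorphism from $\MD$ to a smooth affine variety, we have
$P^{-i-2}H^k=W_{2i}H^k=W_{2i+1}H^k$ for all $i$ and $k$.
\end{prop}

\begin{proof}
By~\eqref{eq:strict} and~\eqref{eq:weights} we have $W_5H^4=W_4H^4=H^4_!$. In
view of~\eqref{eq:goal} and~\eqref{eq:weights}, it only remains to show that
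$P^{-2}H^2=0$ and $P^{-4}H^4=H^4_!$. First,
$P^{-2}H^2=\Gr_P^{-2}H^2\cong\Gr_P^{-6}H^6=0$. Hence
$\Gr_P^{-5}H^4\cong\Gr_P^{-3}H^2=V$, and so $\dim P^{-4}H^4=16-5=11$.
By~\eqref{eq:Pline} and~\eqref{eq:far}, $P^{-4}H^4$ contains $H^4_!$, which we
have seen has dimension at least $11$.
\end{proof}

\end{document}
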